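\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MTC}{\mathrm{MTC}_{\mathcal{I}}}
\newcommand{\FS}{\mathcal{H}^{\mathrm{gf}}_{\mathbb{Q}}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\An}{\mathrm{an}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\DeclareMathOperator{\ord}{ord}

\title{Comparing test curves and non-Archimedean metrics by counting sections}
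\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas, Xia and Zhang proved that the non-Archimedean psh metrics of Boucksom--Jonsson on a pseudoeffective $\QQ$-line bundle correspond bijectively to compatible systems of $\cI$-maximal test curves. We give a short proof of their theorem, valid for all pseudoeffective classes in the real N\'eron--Severi space, in which the inverse map is an explicit envelope.

Surjectivity, originally obtained from the Monge--Amp\`ere theory of singularity types, is reduced to a dimension count in spaces of sections. No geodesic rays are used. As corollaries we recover, for projective manifolds, the envelope property and the fact that psh metrics can be approximated by sequences instead of nets.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Non-Archimedean metrics are a basic tool in the variational approach to canonical K\"ahler metrics \cite{BBJ21}, and there are two quite different ways to describe them. Boucksom--Jonsson \cite{BJ22} define them as decreasing limits of algebraic functions on a Berkovich space. Darvas--Xia--Zhang \cite{DXZ25}, building on \cite{RWN14,DX22}, define them as concave curves of quasi-plurisubharmonic (qpsh) functions on the complex manifold itself. The second description makes sense for transcendental classes; see \cite{Xia23,MP24,Xia26b} for later developments in that setting.

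The main theorem of \cite{DXZ25} says that on a projective manifold the two descriptions are equivalent. The purpose of this paper is to deduce it from standard properties of multiplier ideals and linear algebra.

\paragraph{The comparison theorem.}
Let $X$ be a connected projective manifold, and let $\theta$ be a smooth closed real $(1,1)$-form whose class $\alpha=\{\theta\}$ is pseudoeffective and lies in $\NS(X)_\RR$. We write $\PSH(X^\An,\alpha)$ for the space of Boucksom--Jonsson. When $\alpha=c_1(L)$ for a $\QQ$-line bundle $L$, this is the space $\PSH(L^\An)$.

An element $\psi$ of the space $\PSH^\NA(\theta)$ of Darvas--Xia--Zhang consists of one test curve $\{\psi^\omega_\tau\}_\tau$ in $\PSH(X,\theta+\omega)$ for each K\"ahler form $\omega$, subject to conditions recalled in Section~\ref{sec:curves}. For a qpsh function $u$ and a divisorial valuation $v\in X^\Div$, let $v(u)$ be the corresponding generic Lelong number, and put
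\[
u^\An(v):=-v(u),\qquad \psi^\An(v):=\sup_\tau\big(\tau-v(\psi^\omega_\tau)\big).
\]

\begin{theorem}[=Theorem~\ref{thm:main}]\label{mthm:main}
For each $\psi\in\PSH^\NA(\theta)$, the function $\psi^\An$ extends uniquely to an element of $\PSH(X^\An,\alpha)$. The resulting map
\[
\PSH^\NA(\theta)\longrightarrow\PSH(X^\An,\alpha)
\]
is a bijection, and $\psi\leq\chi$ if and only if $\psi^\An\leq\chi^\An$. The preimage of $\phi$ is given by
\begin{equation}\label{eq:inverse}
\psi^\omega_\tau=\sup\big\{w\in\PSH(X,\theta+\omega):\ w\leq0,\ \ w^\An+\tau\leq\phi\ \text{on }X^\Div\big\}.
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{DXZ25}, together with the order statement and the extension to real classes in \cite[Theorem~3.14, Remark~3.15]{DXZ25}.

\paragraph{Currents with prescribed vanishing.}
The difficulty is to show that the envelope \eqref{eq:inverse} has enough competitors. Since $\phi$ is a decreasing limit, a competitor has to satisfy infinitely many vanishing conditions, each stronger than the last. We show that once a divisor satisfies enough of them, all the others can be met by adding a current in an arbitrarily small class.

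\begin{theorem}[=Theorem~\ref{thm:current}]\label{mthm:current}
Let $M,H$ be $\QQ$-line bundles with $H$ ample, and let $g_i:X^\Div\to\RR$ be any increasing net of functions. The following holds for all large $i$. If $D\sim_\QQ M$ is effective and $v(D)\geq g_i(v)$ for all $v$, then there is a closed positive current $S\in c_1(H)$ such that $v(D)+v(S)\geq\sup_jg_j(v)$ for all $v$.
\end{theorem}

The reason is as follows. The volumes of the linear series in $M+H$ cut out by the $g_i$ decrease, so they converge. For large $i$, passing from $g_i$ to any $g_j$ therefore imposes fewer linear conditions in a suitable degree $m$ than $mH$ has sections. The current $S$ is the sum of a series of divisors found in this way.

\paragraph{Relation to earlier work.}
Theorem~\ref{mthm:main} is also proved in the monograph \cite[Chapter~13]{Xia26b}, as part of a general theory of singularities. The following comparison of methods is made only with the original argument, which has three steps.

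For surjectivity, \cite{DXZ25} first replaces nets by sequences, using \cite[Corollary~12.18]{BJ22}. It then constructs test curves for the approximants and passes to the limit. This requires continuity of Lelong numbers along decreasing sequences of model potentials, which rests on the Monge--Amp\`ere theory of \cite[Lemma~4.3, Proposition~4.6]{DDNL21}, and a theorem on limits of Legendre transforms. Decreasing limits are treated with the same Monge--Amp\`ere theory in \cite{Xia23}. Theorem~\ref{mthm:current} replaces all of this, and it is the main new point here. It can be seen as an elementary counterpart of \cite[Lemma~4.3]{DDNL21}. The counting is of the kind familiar from Kodaira's lemma \cite[\S2.2]{Laz04} and from proofs of strict monotonicity of volumes \cite{FKL16,LX20}. For the related problem of realizing nef b-divisors by currents, see \cite{Xia26a}.

To show that $\psi^\An$ is psh, \cite{DXZ25} develops a relative Ross--Witt Nystr\"om correspondence and studies the multiplier ideals of a geodesic ray on $X\times\Delta$, using relative full mass classes and a relative global generation theorem. We keep the idea of approximating by multiplier ideals, which is due to Demailly and was brought to this context in \cite{BBJ21}. We apply it directly to the potentials $\psi_{k/m}$ on $X$, so that rays are not needed.

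Injectivity is Legendre duality in the scaling of valuations. Here we use the same idea as \cite[Theorem~3.12(i)]{DXZ25}; see also \cite{DX22,BJ23}. Formula \eqref{eq:inverse} is modeled on the envelope $P[\cdot]_\cI$ of \cite{DX22} and on the maximal rays of \cite{BBJ21}.

Beyond textbook material, we quote only Theorem~\ref{thm:ideals}, inequality \eqref{eq:mass} and Theorem~\ref{thm:div}. All three are also used in the original proof.

\section{Preliminaries}

Throughout, $X$, $\theta$ and $\alpha$ are as in the introduction, $n=\dim X\geq1$, and $\cK$ is the set of K\"ahler forms. The letter $\eta$ denotes a smooth closed real $(1,1)$-form, and $\eta_u:=\eta+\ddc u$, where $\ddc=\sqrt{-1}\partial\bar\partial/2\pi$. Line bundles are written additively.

\subsection{Lelong numbers and multiplier ideals}

The set $X^\Div$ consists of the valuations $v=c\ord_E$, where $E$ is a prime divisor on a smooth projective modification $\pi:Y\to X$ and $c\in\QQ_{\geq0}$. We allow $c=0$, which gives the trivial valuation $v_\triv$. The log discrepancy of $v$ is denoted by $A_X(v)$.

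For a closed positive $(1,1)$-current $T$, let $\ord_E(T)$ be the generic Lelong number of $\pi^*T$ along $E$, and let $v(T):=c\ord_E(T)$. This number is nonnegative, additive and positively homogeneous in $T$. It vanishes for smooth $T$, and equals $v(D)$ when $T=[D]$ for an effective $\QQ$-divisor $D$. By Siu's theorem \cite{Siu74}, for $b\geq0$,
\begin{equation}\label{eq:siu}
\ord_E(T)\geq b\iff \pi^*T\geq b[E].
\end{equation}
Integrating against the $(n-1)$-st power of a K\"ahler form on $Y$ bounds $b$ in terms of the class of $T$. Hence, for an ample $\QQ$-line bundle $H$,
\begin{equation}\label{eq:Cv}
C_v(H):=\sup\{v(T):T\in c_1(H),\ T\geq0\}<\infty,
\end{equation}
and $C_v(\varepsilon H)=\varepsilon C_v(H)$ for $\varepsilon\in\QQ_{>0}$.

For $u\in\PSH(X,\eta)$ we set $v(u):=v(\eta_u)$ and $u^\An(v):=-v(u)$. The map $u\mapsto u^\An$ is increasing and commutes with convex combinations and finite maxima. Adding a constant to $u$ does not change $u^\An$. Inequalities involving $u^\An$ are always understood on $X^\Div$.

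The multiplier ideal $\cI(u)$ is the sheaf of holomorphic germs $f$ such that $|f|^2e^{-u}$ is locally integrable. It is nonzero and coherent, hence algebraic. We use the following standard facts.

\begin{theorem}\label{thm:ideals}
Let $u,w$ be qpsh functions on $X$.\smallskip\\
(i) $v(\cI(u))\leq v(u)\leq v(\cI(u))+A_X(v)$ for all $v\in X^\Div$.\smallskip\\
(ii) $\cI(2u)\subseteq\cI(u)^2$.\smallskip\\
(iii) There is a line bundle $G$, depending only on $X$, such that $\mathcal O(N+G)\otimes\cI(u)$ is globally generated whenever $N$ is a line bundle, $\{\eta\}=c_1(N)$ and $u\in\PSH(X,\eta)$.\smallskip\\
(iv) $\cI(tw)\subseteq\cI(tu)$ for all $t>0$ if and only if $w^\An\leq u^\An$.
\end{theorem}

Part (i) is \cite[Lemma~B.4]{BBJ21}, part (ii) is subadditivity \cite{DEL00}, and part (iii) is Siu's uniform global generation theorem \cite[Theorem~6.27]{Dem12}. Part (iv) combines \cite{BFJ08} with strong openness \cite{GZ15}; see \cite[Corollary~2.16]{DX22}.

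The definition of $\PSH^\NA(\theta)$ contains a condition on non-pluripolar masses. To verify it we only need the following: if $u\leq w$ are $\eta$-psh and $\eta_u\geq\omega\in\cK$, then
\begin{equation}\label{eq:mass}
\int_X\eta_w^n\geq\int_X\eta_u^n\geq\int_X\omega^n>0.
\end{equation}
The first inequality is \cite[Theorem~1.2]{WN19}, and the second follows from multilinearity of the non-pluripolar product \cite{BEGZ10}.

\subsection{Envelopes and test curves}\label{sec:curves}

\paragraph{Envelopes.}
Given $f:X^\Div\to[-\infty,\infty)$, define
\[
Q_\eta(f):=\sup\{w\in\PSH(X,\eta):\ w\leq0,\ w^\An\leq f\},
\]
with $Q_\eta(f)\equiv-\infty$ if there is no competitor $w$.

\begin{lemma}\label{lem:envelope}
If there is a competitor, then $Q_\eta(f)$ is itself a competitor.
\end{lemma}

\begin{proof}
Let $w\leq0$ be the usc regularization of $Q_\eta(f)$, an $\eta$-psh function. The competitors are stable under finite maxima, so by Choquet's lemma some sequence of competitors $w_j$ increases to $w$ almost everywhere. Fix $E\subset Y$ and let $b:=\inf_j\ord_E(w_j)$. By \eqref{eq:siu} we have $\pi^*\eta_{w_j}\geq b[E]$. Since $\pi^*w_j\to\pi^*w$ in $L^1(Y)$, it follows that $\ord_E(w)\geq b$. Thus $w^\An\leq\sup_jw_j^\An\leq f$. So $w$ is a competitor, and $w=Q_\eta(f)$.
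\end{proof}

The $\cI$-envelope of $u\in\PSH(X,\eta)$ is
\[
P_\eta[u]_\cI:=\sup\{w\in\PSH(X,\eta):\ w\leq0,\ \cI(tw)\subseteq\cI(tu)\text{ for all }t>0\}.
\]
It lies above $u-\sup_Xu$, so Theorem~\ref{thm:ideals}(iv) and Lemma~\ref{lem:envelope} give
\begin{equation}\label{eq:PQ}
P_\eta[u]_\cI=Q_\eta(u^\An),\qquad (P_\eta[u]_\cI)^\An=u^\An.
\end{equation}

\paragraph{Test curves.}
We recall the definitions of \cite{DXZ25}. For $\{\eta\}$ big, $\MTC(\eta)$ is the set of families $\psi=\{\psi_\tau\}_{\tau\in\RR}$ in $\PSH(X,\eta)\cup\{-\infty\}$ such that:\smallskip\\
(a) $\tau\mapsto\psi_\tau(x)$ is decreasing, concave and usc for every $x\in X$;\smallskip\\
(b) $\tau^+_\psi:=\inf\{\tau:\psi_\tau\equiv-\infty\}$ is a real number;\smallskip\\
(c) $\psi_\tau=P_\eta[\psi_\tau]_\cI$ whenever $\psi_\tau\not\equiv-\infty$;\smallskip\\
(d) the $L^1$ limit $\psi_{-\infty}:=\lim_{\tau\to-\infty}\psi_\tau$ satisfies $\int_X\eta^n_{\psi_{-\infty}}>0$.\smallskip\\
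For a decreasing family, upper semicontinuity means that $\psi_\tau=\inf_{\sigma<\tau}\psi_\sigma$. The limit in (d) exists because $\psi_\tau\leq0$ by (c). The analytification of $\psi$ is the function
\begin{equation}\label{eq:an}
\psi^\An:=\sup_{\tau<\tau^+_\psi}(\psi_\tau^\An+\tau):X^\Div\to\RR.
\end{equation}
In particular $\psi^\An(v_\triv)=\tau^+_\psi$.

\begin{definition}\label{def:NA}
The space $\PSH^\NA(\theta)=\varprojlim_{\omega\in\cK}\MTC(\theta+\omega)$ consists of the systems $\psi=\{\psi^\omega\}_{\omega\in\cK}$ of curves $\psi^\omega\in\MTC(\theta+\omega)$ that have a common endpoint $\tau^+_\psi$ and satisfy
\begin{equation}\label{eq:compatible}
\psi^{\omega'}_\tau=P_{\theta+\omega'}[\psi^\omega_\tau]_\cI\qquad\text{for }\omega\leq\omega'\text{ and }\tau<\tau^+_\psi.
\end{equation}
We write $\psi\leq\chi$ if $\psi^\omega_\tau\leq\chi^\omega_\tau$ for all $\omega$ and $\tau$.
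\end{definition}

Any two K\"ahler forms are dominated by their sum. So by \eqref{eq:PQ} and \eqref{eq:compatible}, for $\tau<\tau^+_\psi$ the function $(\psi^\omega_\tau)^\An$ does not depend on $\omega$. The same is then true of $\psi^\An:=(\psi^\omega)^\An$ and, by Theorem~\ref{thm:ideals}(iv), of the ideals $\cI(t\psi^\omega_\tau)$.

\subsection{The psh functions of Boucksom--Jonsson}

Let $X^\An\supset X^\Div$ be the Berkovich analytification of $X$ over the trivially valued field $\mathbb C$. Each semivaluation $v\in X^\An$ assigns a value $v(s)\in[0,\infty]$ to a section $s$ of a line bundle, computed in a trivialization at the center of $v$. For a coherent ideal $\fa$, the number $v(\fa)$ is the minimum of $v$ over local generators. If $v\in X^\Div$ and $s\neq0$, then $v(s)$ is finite.

For a $\QQ$-line bundle $L$, the set $\FS(L)$ consists of the functions
\begin{equation}\label{eq:FS}
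X^\An\ni v\mapsto\frac1m\max_{1\leq a\leq r}\big(\lambda_a-v(s_a)\big),
\end{equation}
where $mL$ is a line bundle, $s_a\in H^0(X,mL)\setminus\{0\}$ and $\lambda_a\in\QQ$. Allowing real $\lambda_a$ would not affect any argument below.

\begin{definition}[{\cite[Definition~4.1]{BJ22}}]\label{def:BJ}
A function $\phi\not\equiv-\infty$ on $X^\An$ belongs to $\PSH(X^\An,\alpha)$ if some net $\phi_i\in\FS(L_i)$ with $c_1(L_i)\to\alpha$ decreases pointwise to $\phi$.
\end{definition}

The functions \eqref{eq:FS} attain their maximum at $v_\triv$, so $\phi(v_\triv)=\sup\phi$ is finite. We need just one result of the non-Archimedean theory.

\begin{theorem}[{\cite[Theorem~4.22]{BJ22}}]\label{thm:div}
If $\phi,\phi'\in\PSH(X^\An,\alpha)$ satisfy $\phi\leq\phi'$ on $X^\Div$, then $\phi\leq\phi'$ on $X^\An$.
\end{theorem}

\section{Currents with prescribed vanishing}

For a $\QQ$-line bundle $M$, let $|M|_\QQ$ be the set of $\QQ$-divisors $m^{-1}\Div(s)$, where $s$ is a nonzero section of some multiple $mM$. We say that an effective $\QQ$-divisor or a closed positive current $T$ \emph{vanishes to order} $g$ if $v(T)\geq g(v)$ for all $v\in X^\Div$.

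In this section $\{g_i\}_{i\in I}$ is an arbitrary increasing net of functions $X^\Div\to\RR$.

\begin{lemma}\label{lem:count}
Let $M,H$ be $\QQ$-line bundles with $H$ ample. The following holds for all large $i$. If $D\in|M|_\QQ$ vanishes to order $g_i$, then for every $j\in I$ there is $F\in|H|_\QQ$ such that $D+F$ vanishes to order $g_j$.
\end{lemma}

\begin{proof}
Let $m$ run through the factorials large enough for $mM$ and $mH$ to be line bundles. Since $v(s+s')\geq\min(v(s),v(s'))$, the sets
\[
V^i_m:=\big\{s\in H^0(X,m(M+H)):\ v(s)\geq mg_i(v)\text{ for all }v\in X^\Div\big\}
\]
are vector spaces. Put $d_i:=\varlimsup_m m^{-n}\dim V^i_m$. As $h^0(X,m(M+H))=O(m^n)$, the $d_i$ form a decreasing net in $[0,\infty)$. Hence all large $i$ satisfy
\[
d_i-\inf_jd_j<\frac{(H^n)}{n!}.
\]
Fix such an $i$, and let $D$ and $j$ be given. After increasing $j$ we may assume that $j\geq i$, so that $V^j_m\subseteq V^i_m$. Along a subsequence on which $m^{-n}\dim V^j_m\to d_j$, we have
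\[
\varlimsup_m\frac{\dim(V^i_m/V^j_m)}{m^n}\leq d_i-d_j<\frac{(H^n)}{n!}=\lim_m\frac{h^0(X,mH)}{m^n}.
\]
We can therefore choose $m$ such that $\dim(V^i_m/V^j_m)<h^0(X,mH)$ and $mD=\Div(s)$ for some $s\in H^0(X,mM)$. Because $D$ vanishes to order $g_i$, multiplication by $s$ defines a linear map
\[
H^0(X,mH)\longrightarrow V^i_m/V^j_m.
\]
Its kernel contains some $t\neq0$, and we take $F:=m^{-1}\Div(t)$.
\end{proof}

\begin{theorem}\label{thm:current}
Let $M,H$ be $\QQ$-line bundles with $H$ ample. The following holds for all large $i$. If $D\in|M|_\QQ$ vanishes to order $g_i$, then there is a closed positive current $S\in c_1(H)$ such that $[D]+S$ vanishes to order $\sup_jg_j$.
\end{theorem}

\begin{proof}
For $k\geq1$ set $H_k:=2^{-k}H$ and $M_k:=M+H_1+\dots+H_{k-1}$. Choose an index $i_k$ for which the conclusion of Lemma~\ref{lem:count} holds for the pair $(M_k,H_k)$. Any sufficiently large $i$ can serve as $i_1$.

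Start with $D_1:=D$. Given $D_k\in|M_k|_\QQ$ vanishing to order $g_{i_k}$, the lemma provides $F_k\in|H_k|_\QQ$ such that $D_{k+1}:=D_k+F_k$ vanishes to order $g_{i_{k+1}}$. The mass of $[F_k]$ with respect to a fixed K\"ahler form is a constant times $2^{-k}$, so
\[
S:=\sum_{k\geq1}[F_k]
\]
converges to a closed positive current in $c_1(H)$.

Now let $j\in I$ be arbitrary. For each $k$, the lemma also provides $F\in|H_k|_\QQ$ such that $D_k+F$ vanishes to order $g_j$. Since $[D]+S\geq[D_k]$, for every $v\in X^\Div$ we get from \eqref{eq:Cv} that
\[
v([D]+S)\geq v(D_k)\geq g_j(v)-v(F)\geq g_j(v)-2^{-k}C_v(H).
\]
Letting $k\to\infty$ finishes the proof.
\end{proof}

Note that the sequence $i_k$ need not be cofinal in $I$. This is why nets cause no extra difficulty.

\section{The comparison theorem and the envelope property}

\subsection{From test curves to psh functions}

\begin{proposition}\label{prop:psh}
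Let $\psi\in\PSH^\NA(\theta)$. There is a decreasing sequence of functions $\phi_m\in\FS(L_m)$, indexed by the powers of $2$, such that $c_1(L_m)\to\alpha$ and
\begin{equation}\label{eq:approx}
\psi^\An(v)\leq\phi_m(v)\leq\psi^\An(v)+\frac{A_X(v)+1}{m},\qquad v\in X^\Div.
\end{equation}
In particular, $\psi^\An$ extends uniquely to an element of $\PSH(X^\An,\alpha)$.
\end{proposition}

\begin{proof}
We omit $\omega$ from quantities that do not depend on it. For integers $k<m\tau^+_\psi$ let $\fa_{m,k}:=\cI(m\psi_{k/m})$, and define
\[
\phi_m(v):=\frac1m\max_{k<m\tau^+_\psi}\big(k+1-v(\fa_{m,k})\big),\qquad v\in X^\An.
\]
As $k\to-\infty$ the ideals $\fa_{m,k}$ increase, hence they stabilize. So the maximum can be taken over a finite set of $k$ that is independent of $v$.

Choose line bundles $N_m$ such that the classes $c_1(N_m)-m\alpha$ are ample and bounded. For instance, round off the coordinates of $m\alpha$ in an integral basis of $\NS(X)_\RR$ and add a fixed sufficiently ample line bundle. Computing $\fa_{m,k}$ with a K\"ahler form $\omega$ in the class $m^{-1}c_1(N_m)-\alpha$, we see from Theorem~\ref{thm:ideals}(iii) that $\mathcal O(N_m+G)\otimes\fa_{m,k}$ is globally generated. Thus $v(\fa_{m,k})$ is the minimum of $v$ over a fixed finite set of nonzero sections of $N_m+G$. This shows that $\phi_m\in\FS(L_m)$ for $L_m:=m^{-1}(N_m+G)$, and $c_1(L_m)\to\alpha$.

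Next, let $k<2m\tau^+_\psi$ and $l:=\lfloor k/2\rfloor$. Then $k+1\leq2(l+1)$, and by Theorem~\ref{thm:ideals}(ii),
\[
\fa_{2m,k}\subseteq\cI(2m\psi_{l/m})\subseteq\fa_{m,l}^2.
\]
Hence $\phi_{2m}\leq\phi_m$ on $X^\An$.

Finally, let $v\in X^\Div$. Given $\tau<\tau^+_\psi$, Theorem~\ref{thm:ideals}(i) with $k:=\lfloor m\tau\rfloor$ yields
\[
\tau-v(\psi_\tau)\leq\frac{k+1}m-v(\psi_{k/m})\leq\frac{k+1-v(\fa_{m,k})}m\leq\phi_m(v).
\]
For every $k<m\tau^+_\psi$, the same result yields
\[
\frac{k+1-v(\fa_{m,k})}m\leq\frac km-v(\psi_{k/m})+\frac{A_X(v)+1}m\leq\psi^\An(v)+\frac{A_X(v)+1}m.
\]
This proves \eqref{eq:approx}. So $\lim_m\phi_m$ belongs to $\PSH(X^\An,\alpha)$ and extends $\psi^\An$. The extension is unique by Theorem~\ref{thm:div}.
\end{proof}

The next lemma recovers a test curve, and its images under the transition maps, from its analytification.

\begin{lemma}\label{lem:duality}
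Let $\psi\in\MTC(\eta)$, $\tau<\tau^+_\psi$ and $\eta'\geq\eta$. Then $Q_{\eta'}(\psi^\An-\tau)=P_{\eta'}[\psi_\tau]_\cI$.
\end{lemma}

\begin{proof}
By \eqref{eq:PQ}, it suffices to show that a qpsh function $w$ satisfies $w^\An+\tau\leq\psi^\An$ if and only if $w^\An\leq\psi_\tau^\An$. The second condition implies the first by \eqref{eq:an}.

Assume the first condition, and fix a prime divisor $E$ over $X$. The function $h(\sigma):=\ord_E(\psi_\sigma)$ is finite, increasing and convex on $(-\infty,\tau^+_\psi)$. Let $a\geq0$ be its right derivative at $\tau$, so that $h(\sigma)\geq h(\tau)+a(\sigma-\tau)$. For rational $b>a$, we evaluate the assumption at $b^{-1}\ord_E$ and multiply by $b$:
\[
b\tau-\ord_E(w)\leq\sup_{\sigma<\tau^+_\psi}\big(b\sigma-h(\sigma)\big)\leq b\tau-h(\tau)+(b-a)(\tau^+_\psi-\tau).
\]
Letting $b\searrow a$ gives $\ord_E(w)\geq\ord_E(\psi_\tau)$, as required.
\end{proof}

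\subsection{From psh functions to test curves}

\begin{definition}
A function $f:X^\Div\to[-\infty,\infty)$ is \emph{$\theta$-admissible} if $f(v_\triv)$ is finite and, for every $\omega\in\cK$,
\begin{equation}\label{eq:admissible}
f=\sup\big\{u^\An+\tau:\ u\in\PSH(X,\theta+\omega),\ \tau\in\RR,\ u^\An+\tau\leq f\big\}.
\end{equation}
\end{definition}

We first show that psh functions are admissible, and then that admissible functions come from test curves.

\begin{proposition}\label{prop:admissible}
The restriction to $X^\Div$ of any $\phi\in\PSH(X^\An,\alpha)$ is $\theta$-admissible.
\end{proposition}

\begin{proof}
We have seen that $\phi(v_\triv)$ is finite. Fix $\omega\in\cK$, $\varepsilon>0$ and $v_0\in X^\Div$ with $\phi(v_0)>-\infty$. It suffices to find $u\in\PSH(X,\theta+\omega)$ and $\tau\in\RR$ such that
\begin{equation}\label{eq:goal}
u^\An+\tau\leq\phi,\qquad u^\An(v_0)+\tau\geq\phi(v_0)-2\varepsilon.
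\end{equation}

Choose a $\QQ$-line bundle $M$ such that $c_1(M)-\alpha$ is ample and $\alpha+\{\omega\}-c_1(M)$ is K\"ahler. This is possible because the two conditions define a nonempty open subset of $\NS(X)_\RR$. Then choose an ample $\QQ$-line bundle $H$ so small that $C_{v_0}(H)\leq\varepsilon$ and that the class $\alpha+\{\omega\}-c_1(M+H)$ still contains a K\"ahler form $\kappa$.

Let $\phi_i\in\FS(L_i)$ decrease to $\phi$, as in Definition~\ref{def:BJ}. For large $i$ the bundle $M-L_i$ is ample, so there is $B_i\in|M-L_i|_\QQ$ whose support does not contain the center of $v_0$. Write $\phi_i$ in the form \eqref{eq:FS}, and pick an index $a$ for which the maximum is attained at $v_0$. Set $\tau_i:=\lambda_a/m$ and $D_i:=m^{-1}\Div(s_a)+B_i\in|M|_\QQ$. Then
\begin{equation}\label{eq:touch}
\tau_i-v(D_i)\leq\phi_i(v)\quad\text{for all }v\in X^\Div,\text{ with equality at }v_0.
\end{equation}
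Evaluating at $v_0$ and at $v_\triv$ gives $\phi(v_0)\leq\tau_i\leq\phi_i(v_\triv)$. So the net $\tau_i$ is eventually bounded and has a cluster point. We can thus fix $\tau\in\RR$ such that
\begin{equation}\label{eq:tau}
\tau\leq\tau_i\leq\tau+\varepsilon
\end{equation}
for a cofinal set of indices $i$.

Consider the increasing net $g_i:=\tau-\phi_i$. Whenever \eqref{eq:tau} holds, $D_i$ vanishes to order $g_i$ by \eqref{eq:touch}. Taking such an $i$ large enough, Theorem~\ref{thm:current} gives a closed positive current $S\in c_1(H)$ such that $[D_i]+S$ vanishes to order $\tau-\phi$. By the $\partial\bar\partial$-lemma,
\[
[D_i]+S+\kappa=\theta+\omega+\ddc u
\]
for some $u\in\PSH(X,\theta+\omega)$. This $u$ satisfies the first inequality in \eqref{eq:goal}. The second follows from \eqref{eq:touch} and \eqref{eq:tau}:
\[
\tau-v_0(u)=\tau-v_0(D_i)-v_0(S)\geq\tau_i-v_0(D_i)-2\varepsilon=\phi_i(v_0)-2\varepsilon\geq\phi(v_0)-2\varepsilon.\qedhere
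\]
\end{proof}

\begin{proposition}\label{prop:inverse}
If $f$ is $\theta$-admissible, then $\psi^\omega_\tau:=Q_{\theta+\omega}(f-\tau)$ defines an element $\psi\in\PSH^\NA(\theta)$, and $\psi^\An=f$ on $X^\Div$.
\end{proposition}

\begin{proof}
Fix $\omega$. By Lemma~\ref{lem:envelope}, each $\psi^\omega_\tau$ is either $-\infty$ or the largest competitor at level $\tau$, that is, the largest $(\theta+\omega)$-psh function $w\leq0$ with $w^\An+\tau\leq f$. We check conditions (a)--(d) of Section~\ref{sec:curves}.

(a) The curve is clearly decreasing. It is concave because a convex combination of competitors at two levels is a competitor at the corresponding combination of the levels. The decreasing limit $\inf_{\sigma<\tau}\psi^\omega_\sigma$ is either $-\infty$ or a competitor at every level $\sigma<\tau$, and hence at level $\tau$. In both cases it equals $\psi^\omega_\tau$.

(b) Since $w^\An(v_\triv)=0$, there is no competitor for $\tau>f(v_\triv)$. By \eqref{eq:admissible} evaluated at $v_\triv$, there is one for each $\tau<f(v_\triv)$. So the endpoint is $\tau^+_\psi=f(v_\triv)$, independently of $\omega$.

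(c) If $\psi^\omega_\tau\not\equiv-\infty$, then \eqref{eq:PQ} gives
\[
\psi^\omega_\tau\leq P_{\theta+\omega}[\psi^\omega_\tau]_\cI=Q_{\theta+\omega}\big((\psi^\omega_\tau)^\An\big)\leq Q_{\theta+\omega}(f-\tau)=\psi^\omega_\tau.
\]

(d) For $\tau<\tau^+_\psi$ we have $\psi^\omega_{-\infty}\geq\psi^\omega_\tau\geq\psi^{\omega/2}_\tau$ and $\theta+\omega+\ddc\psi^{\omega/2}_\tau\geq\omega/2$, so \eqref{eq:mass} applies.

Thus $\psi^\omega\in\MTC(\theta+\omega)$, and $(\psi^\omega)^\An\leq f$ by construction. Conversely, let $(u,\tau)$ be as in \eqref{eq:admissible} and let $\sigma<\tau$. Then $\sigma<\tau^+_\psi$ and $u-\sup_Xu\leq\psi^\omega_\sigma$, so $u^\An+\sigma\leq(\psi^\omega)^\An$. Taking the supremum over $\sigma$ and $(u,\tau)$, we obtain $(\psi^\omega)^\An=f$.

Finally, for $\omega\leq\omega'$ and $\tau<\tau^+_\psi$, Lemma~\ref{lem:duality} applied to $\psi^\omega$ gives
\[
\psi^{\omega'}_\tau=Q_{\theta+\omega'}\big((\psi^\omega)^\An-\tau\big)=P_{\theta+\omega'}[\psi^\omega_\tau]_\cI,
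\]
which is \eqref{eq:compatible}.
\end{proof}

\subsection{The bijection and its consequences}

\begin{theorem}\label{thm:main}
The map $\psi\mapsto\psi^\An$ is a bijection from $\PSH^\NA(\theta)$ onto $\PSH(X^\An,\alpha)$, with inverse \eqref{eq:inverse}. Moreover, $\psi\leq\chi$ if and only if $\psi^\An\leq\chi^\An$.
\end{theorem}

\begin{proof}
The map is well defined by Proposition~\ref{prop:psh}. It is increasing by \eqref{eq:an} and Theorem~\ref{thm:div}.

Suppose that $\psi^\An\leq\chi^\An$. Evaluating at $v_\triv$ gives $\tau^+_\psi\leq\tau^+_\chi$. For $\tau<\tau^+_\psi$, Lemma~\ref{lem:duality} and condition (c) give
\[
\psi^\omega_\tau=Q_{\theta+\omega}(\psi^\An-\tau)\leq Q_{\theta+\omega}(\chi^\An-\tau)=\chi^\omega_\tau.
\]
The inequality $\psi^\omega_\tau\leq\chi^\omega_\tau$ extends to $\tau=\tau^+_\psi$ by condition (a), and it is trivial for larger $\tau$. So $\psi\leq\chi$. In particular the map is injective.

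Given $\phi\in\PSH(X^\An,\alpha)$, Propositions~\ref{prop:admissible} and~\ref{prop:inverse} show that \eqref{eq:inverse} defines an element $\psi\in\PSH^\NA(\theta)$ with $\psi^\An=\phi$ on $X^\Div$. By Theorem~\ref{thm:div}, equality holds on $X^\An$.
\end{proof}

We end with two known consequences. The first is the envelope property. It is due to Boucksom--Jonsson \cite[Theorem~A]{BJ24}, was reproved in \cite{DXZ25}, and has recently been extended to unibranch varieties \cite{FHX26}. The second is the case of projective manifolds of \cite[Corollary~12.18]{BJ22}, which was an input in the original proof of Theorem~\ref{thm:main}.

\begin{corollary}
(i) Every nonempty family in $\PSH(X^\An,\alpha)$ that is uniformly bounded from above has a least upper bound in $\PSH(X^\An,\alpha)$, equal to its pointwise supremum on $X^\Div$.\smallskip\\
(ii) The net in Definition~\ref{def:BJ} can always be taken to be a sequence.
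\end{corollary}

\begin{proof}
Let $f$ be the pointwise supremum of the family on $X^\Div$. Each member is $\theta$-admissible by Proposition~\ref{prop:admissible}, and condition \eqref{eq:admissible} passes to suprema. By Propositions~\ref{prop:inverse} and~\ref{prop:psh}, $f$ extends to an element of $\PSH(X^\An,\alpha)$. This is the least upper bound by Theorem~\ref{thm:div}, which proves (i). Part (ii) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:psh}.
\end{proof}

\end{document}
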